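# Frobenius kernels of the Heisenberg group: a short proof and a correction of Friedlander's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedlander's theorem on the cohomology of the Frobenius kernel $(U_3)_{(r)}$ makes six assertions about an explicit model for this ring. Three of them are false for large $r$, so the theorem cannot be proved as printed. We prove each assertion directly for every $r$ for which it is true, give counterexamples for all other $r$, and prove corrected statements valid for all $r$. We also show that, for any infinitesimal group scheme of height at most $r$, the $p^r$-th power of every even cohomology class is a polynomial in the Friedlander–Suslin classes.

## 1. Statements

### Notation

Let $k$ be algebraically closed of characteristic $p>2$, and let $q=p^r$. Let $G=(U_3)_{(r)}$, with matrix coordinates $x,y,z$ in positions $(1,2),(2,3),(1,3)$. Let $Z$ be the central subgroup $x=y=0$. Write $H$ for the even part of $H^*(G,k)$.

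Put $w(s,s')=((s+s')^p-s^p-s'^p)/p$. For a homomorphism $\lambda$ to $\mathbb G_a$, let $w(\lambda)\in H^2$ be the class of the pullback of the cocycle $w$. The Lyndon–Hochschild–Serre spectral sequence of $Z\subset G$ has
$$E_2=H^*(G/Z,k)\otimes H^*(Z,k)=k[a_i,b_i,c_i]\otimes\Lambda(\lambda_i,\mu_i,\nu_i),\qquad 0\le i<r.$$
Here $\lambda_i,\mu_i,\nu_i$ are $x^{p^i},y^{p^i},z^{p^i}$, and $a_i,b_i,c_i$ are their images under $w$. Symbols with index at least $r$ are zero. We write $\operatorname{gr}H$ for the even part of $E_\infty$. The *weight* is the grading in which $x,y,z$ have weights $1,1,2$.

Let $A_i,B_i,C_i$ be the $p^{r-1-i}$-th powers of $a_i,b_i,c_i$. Set
$$S_0=k[A_i,B_i,C_i]\ \subset\ S=k[a_i,b_i,C_i],\qquad \bar S=S/J,$$
where $J$ is generated by
$$\rho_{ij}=a_i^{p^{j-i}}b_j-b_i^{p^{j-i}}a_j\qquad(0\le i<j<r).$$

The Friedlander–Suslin class $e_{r-i}^{(i)}$, recalled in §2, gives a $3\times3$ matrix over $H$. The map $\phi:S_0\to H$ sends $A_i,B_i,C_i$ to its entries $(1,2),(2,3),(1,3)$. The map $\eta:S\to H$ is inflation on $a_i,b_i$, and $\eta(C_i)=\phi(C_i)$. This is the normalization required in [F, Prop. 4.6]; see Remark 1.

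### Previous results

The cohomology ring is known for $r=1$ [CN]. For general $r$, Suslin, Friedlander and Bendel [SFB1, SFB2] determine its spectrum. They construct a map $\psi$ from $H$ to the coordinate ring of the scheme $V_r(U_3)$ of one-parameter subgroups. Its kernel is nilpotent and its image contains all $q$-th powers.

The most precise statement for general $r$ that I know is Friedlander's [F, Thm. 5.5]; see also the survey [B, §2.6]. It asserts that $\eta$ induces $\bar\eta:\bar S\to H$ with the following properties.

1. $\eta$ agrees with $\phi$ on $S_0$.
2. $\bar\eta$ is injective.
3. The image of $\bar\eta$ contains all $q$-th powers in $H$.
4. $\operatorname{gr}\bar\eta$ factors through the tensor product of the natural maps $k[a_i,b_i]/(\rho_{ij})\to E_\infty^{*,0}$ and $k[C_i]\to E_\infty^{0,*}$.
5. $\operatorname{gr}\bar\eta$ is injective.
6. The image of $\operatorname{gr}\bar\eta$ contains all $p$-th powers in $\operatorname{gr}H$.

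I know of no other proof, and of no earlier correction.

### New results

**Theorem 1.** *For every $r$, the map $\eta$ kills $J$, and the following hold.*

* **(a)** *Assertions (1), (3) and (4) are true.*
* **(b)** *Each of (2) and (5) is true if and only if $r\le2$. For every $r$, both kernels lie in the nilradical of $\bar S$, which is prime. Both maps are injective on the subring $k[V_r(U_3)]=S_0/(A_iB_j-B_iA_j)$.*
* **(c)** *Assertion (6) is true if and only if $r\le3$. More precisely, for $n\ge1$, the image of $\operatorname{gr}\bar\eta$ contains all $p^n$-th powers if and only if $n\ge r-2$.*

Assertion (3) is a special case of a general theorem.

**Theorem 2.** *Let $G$ be any closed subgroup scheme of $GL_{N(r)}$. Let $R\subset H^{\mathrm{ev}}(G,k)$ be the subalgebra generated by the entries of the matrices $e_{r-i}^{(i)}(k^N)$, $0\le i<r$. Then $h^q\in R$ for every $h\in H^{\mathrm{ev}}(G,k)$.*

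The argument in [F] uses the Suslin–Friedlander–Bendel theorems on $\psi$, the Andersen–Jantzen spectral sequence, and the geometry of $V_r(U_3)$. We use none of these. Injectivity comes from restricting to the abelian subgroups $y=\tau x$, in the manner of Quillen, and all of Theorem 1 except (3) is proved in §3.

For (3), the argument in [F] gives only $h^q\in\operatorname{im}\phi+\ker\psi$. Section 4 proves the exact statement.

## 2. Standard inputs

**Steenrod operations** ([M]; [SFB2, 1.7]). These satisfy the Cartan formula and commute with transgression. One has $P^nu=u^p$ if $\deg u=2n$. On $H^*(\mathbb G_{a(r)},k)$,
$$P^0\lambda_i=\lambda_{i+1},\qquad \beta P^0\lambda_i=\pm a_i,\qquad P^n\lambda_i=0\quad(n>0).$$
The group law gives $d_2\nu_i=\pm\lambda_i\mu_i$. Applying $\beta P^0,P^1,P^p,\dots$ in turn, as in [F], shows that
$$c_i^{p^{j-i-1}}\ \text{ transgresses to }\ \pm\omega_{ij},\qquad \omega_{ij}=a_i^{p^{j-i-1}}\mu_j-b_i^{p^{j-i-1}}\lambda_j\quad(i<j).\tag{T}$$
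In particular, $\omega_{ij}=0$ in $H^*(G,k)$.

**Strict polynomial functors.** Let $\mathcal P_q$ be the category of strict polynomial functors of degree $q$. It is equivalent to the category of modules over the Schur algebra $S(q,q)$. The symmetric power $S^q$ is injective and contains the Frobenius twist $I^{(r)}$ [FS]. The global dimension of $\mathcal P_q$ is $2q-2$ [T].

The algebra $\mathcal E=\operatorname{Ext}^*_{\mathcal P_q}(I^{(r)},I^{(r)})$ is generated by the classes $e_{r-i}^{(i)}$, $0\le i<r$, of degrees $2p^{r-1-i}$ [FS, Thm. 4.10].

If $G$ has height at most $r$ and $M$ is a finite-dimensional $G$-module, then $M^{(r)}$ is a trivial module. So $f\in\mathcal E$ gives a matrix
$$f(M)\in H^*(G,k)\otimes\operatorname{End}(M^{(r)}),$$
which is natural in $G$ and $M$ and multiplicative in $f$. The matrix $e_{r-i}^{(i)}(k^N)$ is the pullback of $e_{r-i}(k^N)$ along the $i$-th power of Frobenius.

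Let $W=k^2$ be the standard module of $\mathbb G_a\subset GL_2$. The restriction of $e_r(W)$ to $\mathbb G_{a(1)}$ is nonzero, and $e_r$ is normalized so that this restriction is
$$\begin{pmatrix}0&a_0^{q/p}\\0&0\end{pmatrix}\qquad\text{[FS, SFB1].}\tag{N}$$

## 3. Proof of Theorem 1, apart from (3)

### 3.1. Assertions (1) and (4)

First compute $e_r(W)$ on $\mathbb G_{a(r)}$. By naturality it is strictly upper triangular. Its remaining entry has degree $2q/p$ and, by torus invariance, weight $q$.

A monomial of weight $q$ cannot contain $\lambda_0$, since all other generators have weight divisible by $p$. Each of those generators has ratio of weight to degree at least $p/2$, with equality only for $a_0$. The entry is therefore a multiple of $a_0^{q/p}$, and it equals $a_0^{q/p}$ by (N). Replacing $r$ by $r-i$ and pulling back along Frobenius shows that the entry of $e_{r-i}^{(i)}(W)$ is $A_i$.

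The $G$-module $k^3$ has the pullback of $W$ along $x$ as a submodule, and the pullback along $y$ as a quotient. Its restriction to $Z$ is $W\oplus k$. Hence
$$e_{r-i}^{(i)}(k^3)=\begin{pmatrix}0&A_i&\phi(C_i)\\0&0&B_i\\0&0&0\end{pmatrix},\qquad \phi(C_i)|_Z=C_i.$$
This proves (1). It also gives $R=\phi(S_0)$, so (3) follows from Theorem 2.

Filter $S$ by degree in the $a_i,b_i$. The displayed formula shows that $\operatorname{gr}\eta$ is induced by the inclusion $S\subset E_2$. This gives (4), once we know that $\eta(J)=0$.

### 3.2. Relations

The next lemma is modelled on Kudo's transgression theorem and on a class of degree $2p-2$ in the cohomology of the extraspecial group of order $p^3$; compare [L].

**Lemma.** *Let $\lambda,\mu:G\to\mathbb G_a$ be homomorphisms. Suppose $f,g\in H^{2n}(G,k)$ satisfy $f\mu=g\lambda$. Then there is $\kappa\in H$ with*
$$f^{p-1}w(\mu)=g\kappa,\qquad g^{p-1}w(\lambda)=f\kappa.$$

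*Proof.* Let $(x,y)\in\mathbb G_a^2$ act on $\mathbb Z[\mathsf a,\mathsf b,\mathsf c]$ by fixing $\mathsf a,\mathsf b$ and sending $\mathsf c$ to $\mathsf c+\mathsf ay-\mathsf bx$. The $1$-cochain
$$\xi=\frac{(\mathsf c+\mathsf ay-\mathsf bx)^p-\mathsf c^p-\mathsf a^py^p+\mathsf b^px^p}{p}$$
has integer coefficients. The first two terms of the numerator form the coboundary of $\mathsf c^p$, so
$$d\xi=\mathsf a^pw(y,y')-\mathsf b^pw(x,x').$$
Since $\xi$ vanishes at $\mathsf a=\mathsf b=0$, we can write $\xi=\mathsf a\xi_1-\mathsf b\xi_2$, with $\xi_1,\xi_2$ of degree $p-1$ in $\mathsf a,\mathsf b,\mathsf c$. As $\mathsf a$ and $\mathsf b$ are coprime,
$$\mathsf a^{p-1}w(y,y')-d\xi_1=\mathsf b\zeta,\qquad \mathsf b^{p-1}w(x,x')-d\xi_2=\mathsf a\zeta\tag{$*$}$$
for a $2$-cochain $\zeta$ of degree $p-2$ in $\mathsf a,\mathsf b,\mathsf c$. It is a cocycle because $\mathsf b\,d\zeta=0$.

Reduce modulo $p$ and pull back along $(\lambda,\mu)$. Let $M$ be the $G$-module spanned by $\mathsf a,\mathsf b,\mathsf c$. The obstruction to extending $(f,g)\in\operatorname{Ext}_G^{2n}(k\mathsf a\oplus k\mathsf b,k)$ to $M$ is $\pm(f\mu-g\lambda)=0$. Choose an extension $\epsilon\in\operatorname{Ext}_G^{2n}(M,k)$.

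The class $\epsilon^{\otimes j}$ is symmetric. For $j<p$ it therefore descends uniquely to $\epsilon_j\in\operatorname{Ext}_G^{2nj}(S^jM,k)$. Multiplication by $\mathsf a$ pulls $\epsilon_j$ back to $f\epsilon_{j-1}$, and multiplication by $\mathsf b$ pulls it back to $g\epsilon_{j-1}$. Apply $\epsilon_{p-1}$ to $(*)$ and take $\kappa=\epsilon_{p-2}[\zeta]$. ∎

The lemma gives $f^pw(\mu)=g^pw(\lambda)$. Applied to $\omega_{ij}=0$, this says that $\rho_{ij}=0$ in $H$. So $\eta(J)=0$.

### 3.3. Assertions (2) and (5)

For $\tau\in k$, the subgroup $y=\tau x$ of $G$ is isomorphic to $\mathbb G_{a(r)}\times Z$, with coordinates $x$ and $z-\tau x^2/2$. Its spectral sequence degenerates. Restrict to this subgroup and set the exterior generators equal to zero. Since $k$ is infinite, these maps combine to a ring homomorphism
$$\delta:\operatorname{gr}H\to k[\tau,a_i,c_i].$$
On representatives in $E_2$, it fixes $a_i,c_i$ and sends $b_i$ to $\tau^{p^{i+1}}a_i$.

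Let $\mathfrak p\subset S$ be the kernel of $\delta\circ\operatorname{gr}\eta$. It is prime, and $J\subset\ker(\operatorname{gr}\eta)\subset\mathfrak p$.

On $S_0$, the substitution is $B_i\mapsto\tau^qA_i$. Two monomials have the same image exactly when they are connected by exchanges $A_iB_j\leftrightarrow B_iA_j$. Thus $\mathfrak p\cap S_0$ is generated by the elements
$$A_iB_j-B_iA_j=\rho_{ij}^{\,p^{r-1-j}}\in J.$$
Since $s^q\in S_0$ for all $s\in S$, we have $s^q\in J$ for all $s\in\mathfrak p$. Hence $\mathfrak p=\sqrt J$.

Now let $s\notin\mathfrak p$. Write $s=\sum s_n$ according to degree in the $a_i,b_i$, and take the least $n$ with $s_n\notin\mathfrak p$. The $q$-th powers of the earlier terms lie in $J$, so
$$\eta(s)^q\ \text{ has the nonzero leading term }\ \operatorname{gr}\eta(s_n)^q.\tag{L}$$
Thus $\ker\eta\subset\mathfrak p$ as well. This proves the claims in (b) that are made for every $r$.

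**The case $r\le2$.** If $r=1$, then $J=0$. If $r=2$, then $J$ is generated by the irreducible polynomial $a_0^pb_1-b_0^pa_1$. In both cases $J=\mathfrak p$, so (2) and (5) hold.

**The case $r\ge3$.** Apply the lemma to $a_1\mu_2=b_1\lambda_2$ and use $\rho_{01}=0$. In $H$ we get
$$a_0^pa_1^{p-1}b_2=a_0^pb_1\kappa=b_0^pa_1\kappa=b_0^pb_1^{p-1}a_2.$$
So both $\eta$ and $\operatorname{gr}\eta$ kill
$$a_0^pa_1^{p-1}b_2-b_0^pb_1^{p-1}a_2.$$
This element is not in $J$, because its first monomial is divisible by no monomial of any $\rho_{ij}$. Hence (2) and (5) fail, and (b) is proved.

### 3.4. Assertion (6)

**Sufficiency.** Represent a class of $\operatorname{gr}H$ by $f+f'\in E_2$, with $f\in k[a_i,b_i,c_i]$ and $f'$ in the ideal of the exterior generators. Then $(f+f')^p=f^p$. If $r\le2$, this lies in $S$.

Let $r\ge3$. By the Künneth formula, $E_3$ is generated over $k[a_i,b_i,c_i]$ by $\lambda_i,\mu_i,\lambda_i\nu_i,\mu_i\nu_i$. These lie in rows $0$ and $1$, so $d_3$ kills them. By (T),
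$$d_3=\sum_i\pm\,\omega_{i,i+1}\,\partial/\partial c_i.$$
This operator raises exterior degree by one. The part of $E_3$ of exterior degree one is free over $k[a_i,b_i,c_i]$ on the $\lambda_i,\mu_i$. So the coefficient of $\mu_1$ in $d_3(f+f')=0$ gives $a_0\,\partial f/\partial c_0=0$. Thus $f$ involves $c_0$ only through $c_0^p$, and $f^{p^{r-2}}\in S$.

**Necessity.** Let $r\ge3$. We claim that $a_1c_0^p$ is a permanent cycle. By (T), its only possible differential is
$$\pm d_{2p+1}(a_1c_0^p)=a_1\omega_{02}=a_0^p\omega_{12}+\rho_{01}\lambda_2.$$
The class $\omega_{12}$ is zero in $E_4$. The class $\rho_{01}$ is zero in $E_\infty$, and we check that it is already zero in $E_{2p+1}$.

Otherwise it would be hit from bidegree $(1,2p)$ or $(0,2p+1)$. Each $c_i$, and each nonzero product $\nu_i\nu_j$, has weight at least $2p$. So these two bidegrees contain only weights greater than $2p^2$, whereas $\rho_{01}$ has weight $2p^2$. This proves the claim.

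The $p^n$-th power of this class has image $a_1^{p^n}c_0^{p^{n+1}}$ under $\delta$. In the image of $S$, every exponent of $c_0$ is divisible by $p^{r-1}$. So the power is outside the image of $\operatorname{gr}\eta$ when $n<r-2$. This proves (c). ∎

## 4. Proof of Theorem 2

Now $G$ is any closed subgroup scheme of $GL_{N(r)}$. Write $H^*=H^*(G,k)$ and $e=e_r$. We express $h^q$ by a diagram chase that involves only matrices $e(M)$.

### Step 1. Every matrix $f(M)$, for $f\in\mathcal E$, has entries in $R$

Consider the modules $M$ for which this holds for all $f$. They include $k$ and $k^N$. By naturality they are closed under direct sums, submodules and quotients.

They are also closed under tensor products. Bifunctors of bidegree $(q,q)$ are modules over a tensor product of two Schur algebras. By the Künneth formula, the bifunctor $(M,M')\mapsto M^{(r)}\otimes M'^{(r)}$ has Ext algebra $\mathcal E\otimes\mathcal E$. So $f(M\otimes M')$ is a sum of terms $f'(M)\otimes f''(M')$.

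Since $G$ is finite, $k[G]$ is generated by the matrix coordinates. Hence every finite-dimensional $G$-module is a subquotient of a sum of tensor powers of $k^N$. This proves the claim.

### Step 2. A diagram chase with answer in $R$

Since $h\mapsto h^q$ is additive, we may assume that $h$ is homogeneous of even degree $m>0$. Represent it by an exact sequence of finite-dimensional modules
$$0\to k=M^0\xrightarrow{\partial}M^1\xrightarrow{\partial}\cdots\xrightarrow{\partial}M^m\xrightarrow{\pi}k\to0.$$
Twist $r$ times and tensor with $H^*$. Let $t$ act on each term by $e(M^s)$. Since $e^p$ has degree $2q>2q-2$, it is zero, and we obtain an exact sequence of $k[t]/(t^p)$-modules. The action of $t$ on the two end terms is zero.

Put $t_i=t$ for odd $i$ and $t_i=t^{p-1}$ for even $i$. By exactness, we can successively choose $u_i\in H^*\otimes(M^{m-i})^{(r)}$ with
$$\pi u_0=1,\qquad \partial u_i=t_iu_{i-1}\quad(1\le i\le m).\tag{C}$$
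Such a choice is a chain map from the periodic free resolution of $k$ over $k[t]/(t^p)$. By the comparison theorem,
$$u_m\in H^*=\operatorname{Ext}^m_{k[t]/(t^p)}(k,H^*)$$
is the same for every solution of (C). By Step 1, we can solve (C) with $R$ in place of $H^*$. Hence $u_m\in R$.

It remains to show that $u_m=\pm\gamma h^q$ for a nonzero constant $\gamma$.

### Step 3. Recognizing $h^q$

We describe powers by derived symmetric powers, an idea going back to Dold. Let $K$ be the Dold–Kan functor from nonnegative cochain complexes to cosimplicial vector spaces. For $F\in\mathcal P_q$ and a complex $V$, let $F\langle V\rangle$ be the normalized complex of $F(KV)$. We use these standard facts [DP]:

* $F\langle V\rangle$ is exact in $F$, and it preserves homotopy equivalences in $V$.
* $I^{(r)}\langle V\rangle=V^{(r)}$, and $\otimes^q\langle V\rangle$ is naturally quasi-isomorphic to $V^{\otimes q}$.
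* If $L$ is $k$ placed in degree $m$, then $F\langle L\rangle$ lies in degrees $m,\dots,mq$.

Let $M$ be the complex $M^0\to\cdots\to M^m$. Up to sign, $h$ is represented by
$$L\xleftarrow{\ \pi\ }M\longrightarrow M^0=k.$$
As a map of complexes of vector spaces, $\pi$ is a split surjective homotopy equivalence. For $F=\otimes^q$ or $S^q$, we therefore get a map
$$\Theta_F:H^{mq}(F\langle L\rangle)\to H^{mq}(G,F\langle L\rangle)\cong H^{mq}(G,F\langle M\rangle)\to H^{mq}(G,k).$$

For $F=\otimes^q$, the source is one-dimensional and its standard generator maps to $\pm h^q$. The surjection $\otimes^q\to S^q$ induces a surjection on cohomology in the top degree $mq$. So every $\sigma\in H^{mq}(S^q\langle L\rangle)$ satisfies
$$\Theta_{S^q}(\sigma)=\pm\gamma h^q,\tag{P}$$
with $\gamma\in k$ depending only on $\sigma$.

### Step 4. The chase has the form (P)

Choose an injective resolution
$$0\to I^{(r)}\to Q^0\to\cdots\to Q^{2q-2}\to0,\qquad Q^0=S^q.$$
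Represent $e$ by a chain map $t:Q\to Q$ of degree $2q/p$. Then $t^p=0$ as a chain map, for degree reasons.

The total complex $D$ of $Q\langle L\rangle$ has cohomology $k$, in degree $m$ only. Start with the cocycle $x_0=1\in L^{(r)}\subset D$, and successively choose $x_i\in D$ with
$$dx_i=t_ix_{i-1}.$$
This is possible because the right side is a cocycle of degree greater than $m$. The degree of $x_m$ is $m+\frac m2(2q-2)=mq$. Its component in $Q^0\langle L\rangle$ defines a class $\sigma\in H^{mq}(S^q\langle L\rangle)$. These choices do not depend on $G$ or $h$.

Consider the surjection of total Hochschild complexes
$$X=C^*(G,Q\langle M\rangle)\longrightarrow C^*(G,D).$$
Its target contains $D$. Call its kernel $Y$, and let $\mathcal F^s$ be the part of cosimplicial degree at least $s$.

On the first pages of the spectral sequences of this filtration, the map is the surjection $H^*\otimes M^{(r)}\to H^*\otimes L^{(r)}$. There $d_1=\partial$, and $t$ acts as in Step 2. So the first page for $Y$ is the exact complex $H^*\otimes(\ker\pi)^{(r)}$. Consequently,
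$$\text{every cocycle in }\mathcal F^{s+1}Y\text{ is the coboundary of an element of }\mathcal F^sY.\tag{E}$$

We now lift each $x_i$ to $y_i\in\mathcal F^{m-i}X$ so that $dy_0=0$ and $dy_i=t_iy_{i-1}$. For $y_0$, take any preimage of $1$ in the trivial module $(M^m)^{(r)}$. Given $y_{i-1}$, take any lift $y'\in\mathcal F^mX$ of $x_i$. Then $t_iy_{i-1}-dy'$ is a cocycle in $\mathcal F^{m-i+1}Y$. By (E), it equals $dy''$ for some $y''\in\mathcal F^{m-i}Y$. Put $y_i=y'+y''$.

The classes of the $y_i$ on the first page solve (C). So $u_m$ is the class of the image of $y_m$ in $X/\mathcal F^1X=C^*(G,Q(k))$.

The projection $Q\to Q^0=S^q$ kills the image of $t$. It therefore sends $y_m$ to a cocycle of $C^*(G,S^q\langle M\rangle)$ that lifts $\sigma$. The composite $k^{(r)}\to Q(k)\to S^q(k)$ is the identity of $k$. Thus
$$u_m=\Theta_{S^q}(\sigma)=\pm\gamma h^q,$$
with $\gamma$ independent of $G$ and $h$.

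### Step 5. The constant is nonzero

It suffices to find one example in degree $m$ with $u_m\ne0$. Take $G=\mathbb G_{a(1)}$, with group algebra $P=k[v]/(v^p)$. Use the exact sequence with $m$ copies of $P$,
$$0\to k\xrightarrow{v^{p-1}}P\xrightarrow{v}P\xrightarrow{v^{p-1}}\cdots\xrightarrow{v}P\to k\to0.$$
Identify $P^{(r)}$ with $P$ through the basis $v^j$. By naturality, $e(P)$ commutes with multiplication by $v$. It is therefore multiplication by $a_0^{q/p}$ times an element of $P$. Since $P/(v^2)\cong W$, formula (N) shows that this element is $vg$ for a unit $g\in P$.

Put $\theta=a_0^{q/p}g$. Then (C) is solved by
$$u_0=1,\quad u_1=\theta,\quad u_2=\theta^p,\quad u_3=\theta^{p+1},\quad\dots$$
for $i<m$. The last equation reads $\partial u_m=v^{p-1}\theta^{pm/2}$, which is nonzero.

Hence $\gamma\ne0$, and in general $h^q=\pm\gamma^{-1}u_m\in R$. This proves Theorem 2 and completes the proof of Theorem 1. ∎

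## 5. Remarks

**1. The normalization of $\eta$.** In [F, Prop. 4.6], $\eta(C_0)$ is also claimed to be determined by its degree, its torus weight and its restriction to $Z$. This fails for $r=3$. Let $h$ be a torus eigenvector lifting $a_1c_0^p$. Then $h\,a_0^{p^2-2p}b_1^{p-1}$ is nonzero, as $\delta$ shows. It has the degree and torus weight of $C_0$, and it vanishes on $Z$. This is why we fix $\eta(C_i)=\phi(C_i)$. The proofs of (b) and (c) do not depend on the choice of lifts.

**2. Where the original argument fails.** Proposition 5.4 of [F] asserts that $\bar S$ is a domain. By §3.3, it is not reduced for $r\ge3$. The proof of (6) in [F] applies a statement about polynomials in the $c_i$ alone to mixed classes such as $a_1c_0^p$. We do not determine the exact kernel of $\bar\eta$ for $r\ge3$.

**3. The version of (3) with $p$-th powers.** The introduction of [F] and the survey [B] state (3) with $p$ in place of $q$. That version is false for $r\ge4$. If $h$ lifts $a_1c_0^p$ and $h^p=\eta(s)$, then (L) gives $\delta(\operatorname{gr}\eta(s_n))=a_1^pc_0^{p^2}$, which §3.4 excludes.

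**4. The stabilization theorem.** Theorem 3.2 of [F] compares $H^*(V,k)$ with $\varprojlim_rH^*(V_{(r)},k)$, for a torus-stable subquotient $V$ of the unipotent radical of a Borel subgroup. It also needs no spectral sequence. A suitable cocharacter grades $k[V]$ with its augmentation ideal in positive degrees. The ideal of $V_{(r)}$ then lies in degrees at least $p^r$, so the two Hochschild complexes coincide in smaller weights. This proves the isomorphism, with the limit taken weight by weight. That reading is necessary: $H^1(\mathbb G_a,k)=\bigoplus_ik\lambda_i$, whereas the ungraded limit is $\prod_ik\lambda_i$.

## References

* **[B]** C. P. Bendel, *Cohomology of algebraic groups, Lie algebras, and finite groups of Lie type*, arXiv:2209.01140.
* **[CN]** J. F. Carlson and D. K. Nakano, *On the structure of cohomology rings of $p$-nilpotent Lie algebras*, arXiv:1305.6872.
* **[DP]** A. Dold and D. Puppe, *Homologie nicht-additiver Funktoren. Anwendungen*, Ann. Inst. Fourier 11 (1961).
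* **[F]** E. M. Friedlander, *Cohomology of unipotent group schemes*, arXiv:1702.04831. Our numbering counts its introduction as §1.
* **[FS]** E. M. Friedlander and A. Suslin, *Cohomology of finite group schemes over a field*, Invent. Math. 127 (1997).
* **[L]** I. J. Leary, *The mod-$p$ cohomology rings of some $p$-groups*, Math. Proc. Cambridge Philos. Soc. 112 (1992).
* **[M]** J. P. May, *A general algebraic approach to Steenrod operations*, Lecture Notes in Math. 168 (1970).
* **[SFB1]** A. Suslin, E. M. Friedlander and C. P. Bendel, *Infinitesimal 1-parameter subgroups and cohomology*, J. Amer. Math. Soc. 10 (1997).
* **[SFB2]** A. Suslin, E. M. Friedlander and C. P. Bendel, *Support varieties for infinitesimal group schemes*, J. Amer. Math. Soc. 10 (1997).
* **[T]** B. Totaro, *Projective resolutions of representations of $GL(n)$*, J. Reine Angew. Math. 482 (1997).
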